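# Real and Virtual Dynamics beyond the Harmonic Limit: Exact Correlation Times and Sharp Stability Boundaries for the "Middle" Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

The efficiency of a stochastic thermostat at a finite time interval $\Delta t$ is usually inferred from the harmonic oscillator. We analyze the "middle" scheme for all confining potentials with Lipschitz force and curvature at most $\omega^2$, in any dimension and without convexity. For the virtual dynamics case of the Andersen thermostat with collective collisions, the configurational distribution is proved to be independent of the collision frequency $\nu$, and the $\nu$-dependence of every configurational correlation time is obtained in closed form. This thermostat and virtual Langevin dynamics are stable in the whole harmonic window $\omega\Delta t<2$. Real dynamics is not. Its boundary is exactly $(\omega\Delta t/2)^2=\tanh(\gamma\Delta t/2)$ for Langevin dynamics with friction $\gamma$, and asymptotically $\nu=\omega^2\Delta t$ for the Andersen thermostat. Among all stable linear thermostats, with any amount of memory, the high friction plateau is minimax optimal up to a factor $1+1/\kappa$, where $\kappa$ is the ratio of the extreme curvatures. A nonlinear thermostat, which adds collisions in the tail of the Maxwell distribution, is stable in the whole window and retains a harmonic correlation time of order $\sqrt\kappa$ steps.

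## I. Introduction

Molecular dynamics coupled to a stochastic thermostat is a standard route to canonical averages. In the "middle" scheme the thermostat acts at the center of a velocity Verlet step [1-3]. For Langevin dynamics this is the BAOAB algorithm of Leimkuhler and Matthews [4]. The scheme gives the exact configurational distribution of a harmonic system whenever $\omega\Delta t<2$.

Li, Chen, Zhang, and Liu [1] showed that the Andersen thermostat [5], like Langevin dynamics [2], has a *virtual* dynamics case, in which the retained momentum changes sign. For the one-dimensional harmonic oscillator they derived the characteristic correlation times and reached three conclusions:

1. The correlation time of virtual dynamics decreases monotonically to the same plateau as that of real dynamics.
2. Real dynamics is always the more efficient case.
3. Both cases have the same stability condition.

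Anharmonic systems were examined by simulation.

Rigorous anharmonic results have since been obtained for real dynamics. Leimkuhler, Paulin, and Whalley [6] proved contraction of BAOAB for strongly convex potentials when $\omega\Delta t<(1-e^{-\gamma\Delta t})/2$. Results for nonconvex potentials and various discretizations assume a sufficiently small time interval [7,8]. Bou-Rabee [9] recently proved that no fixed choice of $\Delta t$ and $\gamma$ gives cold-start mixing faster than order $\kappa$ on all strongly convex potentials. His proof uses the cycles of the heavy-ball method of optimization [10,11]. To our knowledge, the stability boundary for general potentials has not been located, and virtual dynamics has no anharmonic theory.

We show that the first conclusion of Ref. [1] follows from an exact formula for general potentials (Theorem 1), while the other two fail (Theorem 2). We then determine the best worst-case efficiency of a stable linear thermostat (Theorem 3), and construct a nonlinear thermostat that is not subject to this limit (Theorem 4).

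The paper is organized as follows. Section II defines the scheme and the potentials. Section III treats the virtual dynamics case of the Andersen thermostat. Section IV gives the stability boundaries, and Section V compares the efficiencies of stable thermostats. Conclusions are drawn in Section VI. Three appendices complete the proofs. All results are analytic.

## II. The "middle" scheme for general potentials

### A. Real and virtual dynamics cases

We use $d$ mass-weighted coordinates and set $k_BT=1$, so that $H=|\mathbf p|^2/2+U(\mathbf x)$. One step $(\mathbf x,\mathbf p)\to(\mathbf x',\mathbf p')$ reads

$$
\mathbf u=\mathbf p-\tfrac{\Delta t}{2}\nabla U(\mathbf x),\qquad
\mathbf x'=\mathbf x+\tfrac{\Delta t}{2}(\mathbf u+\mathbf w'),\qquad
\mathbf p'=\mathbf w'-\tfrac{\Delta t}{2}\nabla U(\mathbf x'). \tag{1}
$$

Here $\mathbf u$ enters the thermostat and $\mathbf w'$ leaves it. We also write $\mathbf w=\mathbf p+\frac{\Delta t}{2}\nabla U(\mathbf x)$, so that $\Delta t\,\nabla U(\mathbf x)=\mathbf w-\mathbf u$. Any of $(\mathbf x,\mathbf p)$, $(\mathbf x,\mathbf w)$, and $(\mathbf x,\mathbf u)$ specifies the state.

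The thermostats of Ref. [1] have the form

$$
w_j'=a_ju_j+\sqrt{1-a_j^2}\;\eta_j , \tag{2}
$$

with independent standard Gaussian numbers $\eta_j$.

- For Langevin dynamics, $b=e^{-\gamma\Delta t}$ and $a_j=\pm b$.
- For the Andersen thermostat, $b=e^{-\nu\Delta t}$, and $a_j=\pm1$ with probability $b$. Otherwise a collision occurs and $a_j=0$.

The upper sign is real dynamics and the lower sign is virtual dynamics. All four cases reduce at $b=0$ to the same scheme, which we call the *plateau*.

Collisions may be decided *per particle*, as in Eqs. (24) and (30) of Ref. [1]. They may also be *collective*, with one decision for the whole vector, as in the propagators of Eqs. (28) and (31) of that work. The two versions coincide for one particle. Throughout,

$$
z=\frac{\omega\Delta t}{2},\qquad t=\frac{1-b}{1+b}=\tanh\frac{\gamma\Delta t}{2}\ \text{ or }\ \tanh\frac{\nu\Delta t}{2}. \tag{3}
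$$

### B. Stability and characteristic correlation time

Let $\mathcal U(\omega)$ be the set of potentials, in any dimension, with a globally Lipschitz force, $\min U=0$, $U\to\infty$ at infinity, and

$$
U(\mathbf x+\boldsymbol\delta)\le U(\mathbf x)+\nabla U(\mathbf x)\cdot\boldsymbol\delta+\tfrac12\omega^2|\boldsymbol\delta|^2,\qquad
|\nabla U|^2\ge cU-C \tag{4}
$$

for some $c>0$ and $C$. The first inequality says that no local frequency exceeds $\omega$, and it implies $|\nabla U|^2\le2\omega^2U$. The second expresses confinement. The set contains, for example, every multi-well potential with bounded Hessian at most $\omega^2$ that is strongly convex outside a ball. Below, $c$ and $C$ denote positive constants that may change from line to line.

A thermostat with given parameters and $\Delta t$ is called *stable* if $\sup_n\langle U(\mathbf x_n)\rangle<\infty$ for every $U\in\mathcal U(\omega)$ and every initial state.

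Let $P$ be the one-step propagator acting on observables. We call it *geometrically ergodic* if it has a unique stationary distribution $\pi$, with $\pi(H)<\infty$, and if

$$
|P^nf-\pi(f)|\le C\lambda^n(1+H)\quad\text{for some }\lambda<1\text{ and all }|f|\le1+H .
$$

We add "with all moments" if $1+H$ can be replaced by any of its powers.

For an observable with zero stationary mean, the statistical error of a time average is governed by

$$
\sigma^2(f)=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{k<n}f_k
=\langle f^2\rangle+2\sum_{n\ge1}\langle f_0f_n\rangle
=\langle f^2\rangle\Big(\frac{2\tau_f}{\Delta t}-1\Big). \tag{5}
$$

Here $\tau_f$ is the characteristic correlation time as defined in Eq. (36) of Ref. [1]. For other observables the mean is subtracted first.

## III. Virtual dynamics case of the Andersen thermostat

### A. Structure of the propagator

Collisions are collective in this section. Let $\Pi$ be the plateau propagator and let $Rf(\mathbf x,\mathbf p)=f(\mathbf x,-\mathbf p)$. If no collision occurs, then $\mathbf w'=-\mathbf u$, and Eq. (1) gives $(\mathbf x',\mathbf p')=(\mathbf x,-\mathbf p)$. Hence

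$$
P=bR+(1-b)\Pi . \tag{6}
$$

The thermostat acts at the position $\mathbf y(\mathbf x,\mathbf p)=\mathbf x+\frac{\Delta t}{2}\mathbf u$. A collision discards $\mathbf u$, so $\Pi f$ is a function of $\mathbf y$ only. Equation (1) also gives

$$
\mathbf y(\mathbf x',-\mathbf p')=\mathbf x'-\tfrac{\Delta t}{2}\mathbf w'=\mathbf y(\mathbf x,\mathbf p). \tag{7}
$$

Thus $\Pi R\Psi=\Psi$ for every function $\Psi$ of $\mathbf y$. In particular,

$$
\Pi R\,\Pi=\Pi . \tag{8}
$$

This identity holds for any potential and any $\Delta t$.

### B. Stationary distribution and characteristic correlation time

For $U\in\mathcal U(\omega)$ and $z<1$, Appendix A shows that $\Pi$ and $P$ are geometrically ergodic with all moments. Denote their stationary distributions by $\pi_\infty$ and $\pi_\nu$.

**Theorem 1.** *Let $U\in\mathcal U(\omega)$, $z<1$, and $\nu>0$. Then*

$$
\pi_\nu=\frac{\pi_\infty+b\,\pi_\infty R}{1+b}. \tag{9}
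$$

*Let $f$ be even in $\mathbf p$ and bounded by a polynomial in $H$. Its stationary average does not depend on $\nu$, and*

$$
\sigma_\nu^2(f)=\big[\sigma_\infty^2(f)-J_f\big]\coth\frac{\nu\Delta t}{2}+J_f\tanh\frac{\nu\Delta t}{2}, \tag{10}
$$

*where $J_f$ is independent of $\nu$ and $J_f\le\sigma_\infty^2(f)/4$. Consequently $\tau_f$ decreases monotonically to its plateau value as $\nu$ increases.*

*Proof.* Equation (8) gives $\pi_\infty R\Pi=\pi_\infty\Pi R\Pi=\pi_\infty$. Therefore

$$
(\pi_\infty+b\pi_\infty R)P=b\pi_\infty R+b^2\pi_\infty+(1-b)(1+b)\pi_\infty=\pi_\infty+b\pi_\infty R ,
$$

which proves Eq. (9) and the statement on averages.

Let $f$ have zero mean, and define

$$
\Gamma=\sum_{n\ge1}\Pi^nf=\Pi(f+\Gamma),\qquad
\Phi=\frac{f+\Gamma+bR\Gamma}{1-b}.
$$

The function $\Gamma$ depends only on $\mathbf y$, so $\Pi R\Gamma=\Gamma$. Substitution into Eq. (6) gives $\Phi-P\Phi=f$. Hence $\sum_{n\ge0}\langle f_0f_n\rangle=\pi_\nu(f\Phi)$.

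Put $S_+=\pi_\infty(f\Gamma)$, $S_-=\pi_\infty(f\,R\Gamma)$, and $J_f=S_+-S_-$. By Eq. (9),

$$
\pi_\nu(f\Phi)=\frac{(1+b)\langle f^2\rangle+(1+b^2)S_++2bS_-}{1-b^2}.
$$

Since $\sigma_\infty^2=\langle f^2\rangle+2S_+$, Eq. (5) yields

$$
\sigma_\nu^2=\frac{1+b}{1-b}\,\sigma_\infty^2-\frac{4b}{1-b^2}J_f=\frac{\sigma_\infty^2-J_f}{t}+J_f\,t ,
$$

which is Eq. (10).

To bound $J_f$, take two consecutive states $X_0,X_1$ of the stationary plateau chain. Equation (7) gives $R\Gamma(X_1)=\Gamma(X_0)$, and this is the conditional mean of $(f+\Gamma)(X_1)$ given $X_0$. With $\delta=\Gamma-R\Gamma$ it follows that

$$
\pi_\infty\big[(f+\delta)^2\big]=\pi_\infty\big[(f+\Gamma)^2\big]-\pi_\infty(\Gamma^2)=\sigma_\infty^2 .
$$

Thus $4J_f=\sigma_\infty^2-\pi_\infty[(f-\delta)^2]\le\sigma_\infty^2$. Finally,

$$
\frac{d\sigma_\nu^2}{dt}=-\frac{\sigma_\infty^2-J_f}{t^2}+J_f\le-\sigma_\infty^2+2J_f\le-\frac{\sigma_\infty^2}{2},
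$$

and $t$ increases with $\nu$. ∎

The theorem covers the potential, the Hamiltonian, and their fluctuations. The insensitivity of these averages to $\nu$, observed numerically in Ref. [1], is therefore exact for this thermostat.

For a harmonic system $\pi_\infty$ is even in $\mathbf p$, so $J_f=0$ and

$$
\frac{\tau_f}{\Delta t}-\frac12=\Big(\frac{\tau_f^{\infty}}{\Delta t}-\frac12\Big)\coth\frac{\nu\Delta t}{2}. \tag{11}
$$

Inserting the plateau values, Eqs. (95) and (96) of Ref. [1], reproduces Eqs. (91) and (92) of that work.

## IV. Stability boundaries

### A. Real and virtual dynamics cases

For harmonic systems all four thermostats are stable when $z<1$ [1]. For general potentials they differ.

**Theorem 2.** *Let $z<1$ and $0<b<1$. Under the condition in the second column, the scheme is stable, and it is geometrically ergodic for every $U\in\mathcal U(\omega)$. Under the condition in the third column it is unstable.*

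| Thermostat | Stable if | Unstable if |
|---|---|---|
| Langevin, virtual | always | never |
| Andersen, virtual, collective | always | never |
| Langevin, real | $z^2<\tanh(\gamma\Delta t/2)$ | $z^2>\tanh(\gamma\Delta t/2)$ |
| Andersen, real, either version | $z^2<\dfrac{(1+b)(1-\sqrt b)}{1+3b}$ | $z^2>\frac12\sinh(\nu\Delta t/2)$ |

*The instability occurs for a potential on $\mathbb R^2$. For that potential real Langevin dynamics has no stationary distribution, and the real Andersen thermostat has none with finite $\langle U\rangle$.*

The second column is proved in Appendix A. The third is proved in Section IV-B.

Without noise, real Langevin dynamics is the heavy-ball method. The condition $z^2<t$ is then the known sufficient step-size condition for that method on nonconvex functions [12,13]. Theorem 2 shows that it is the exact boundary of the stochastic scheme. In the schematic representation of Ref. [1] (its Fig. 14), this boundary is the straight line $y_1=z_1/2$.

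The ratio of the two bounds for the real Andersen thermostat is

$$
1-\frac{(1-\sqrt b)^3}{(1+\sqrt b)(1+3b)}=1-O\big((\nu\Delta t)^3\big). \tag{12}
$$

For small $\Delta t$ the critical parameters are therefore

$$
\gamma_c\simeq\tfrac12\omega^2\Delta t,\qquad \nu_c\simeq\omega^2\Delta t . \tag{13}
$$

Below these values there are potentials for which virtual dynamics has a finite $\tau_{pot}$, while $\tau_{pot}$ of real dynamics does not exist. The harmonic ordering of the two cases thus does not extend to $\mathcal U(\omega)$.

### B. Runaway trajectories

We treat all linear thermostats with memory at once. These are the colored-noise thermostats of Ceriotti, Bussi, and Parrinello [14], placed in the "middle" scheme.

Each degree of freedom carries a vector $\underline u$, whose first component $e^T\underline u$ is the momentum and whose other components are auxiliary. The step for the coordinate $x$ is

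$$
\underline w_{n+1}=A\underline u_n+B\underline\eta_{n+1},\quad
x_{n+1}=x_n+\tfrac{\Delta t}{2}e^T(\underline u_n+\underline w_{n+1}),\quad
\underline u_{n+1}=\underline w_{n+1}-\Delta t\,e\,\partial_xU(\mathbf x_{n+1}). \tag{14}
$$

Here $AA^T+BB^T=1$, and the spectral radius of $A$ is less than one. Real and virtual Langevin dynamics are the scalar cases $A=\pm b$. Define

$$
D_r=\tfrac{\Delta t^2}{2}\,e^T(1+A)(1-A/r)^{-1}e,\qquad D=D_1 . \tag{15}
$$

The number $D$ is the free-particle diffusion constant per step.

We need a potential that rises along an axis although the force points outward at every position the trajectory visits. Adapting a function to a prescribed orbit is an idea from Refs. [10,11], where the orbit is a cycle. Here it is an escaping ray. The following lemma is proved in Appendix B.

**Lemma.** *Let $r>1$ and $0<F<\omega^2(r-1)/(r+1)$. There is a potential $U\in\mathcal U(\omega)$ on $\mathbb R^2$ with $U(r\mathbf x)=r^2U(\mathbf x)$, $U\ge c|\mathbf x|^2$, and $\nabla U=-F\mathbf e_1$ in a neighborhood of $\mathbf e_1=(1,0)$.*

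In this potential, Eq. (14) without noise has the solution

$$
\mathbf x_n=r^{m+n}\mathbf e_1,\qquad \underline u_n=r^{m+n}F\Delta t\,(1-A/r)^{-1}e \tag{16}
$$

for any integer $m$, provided that $FD_r=r-1$. The momenta of the second coordinate vanish. The Lemma supplies this value of $F$ whenever

$$
\omega^2D_r>r+1 . \tag{17}
$$

#### *1) Linear thermostats*

If $\omega^2D>2$, then Eq. (17) holds for some $r>1$. Start within unit distance of the initial state in Eq. (16), and include the noise.

The force is constant in a ball of radius $cr^{m+n}$ around the $n$th point of the ray. As long as the trajectory stays in these balls, its deviation from Eq. (16) follows the force-free dynamics. That deviation has second moment at most $C(1+n^2)$. By Chebyshev's inequality, the probability of ever leaving the balls is at most

$$
C\sum_{n\ge0}(1+n^2)\,r^{-2(m+n)},
$$

which is less than $1/2$ for large $m$. Hence $U(\mathbf x_n)$ grows like $r^{2n}$ with probability at least $1/2$, from an open set $O$ of initial states. We conclude that

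$$
\text{every stable linear thermostat satisfies}\quad D\le 2/\omega^2 . \tag{18}
$$

For real Langevin dynamics $D=\Delta t^2/(2t)$, so $\omega^2D>2$ is the same as $z^2>t$. By Appendix A, the set $O$ can be reached in two steps from every state. A stationary distribution would therefore give positive weight to $O$. Then $|\mathbf x_n|\to\infty$ with positive probability, which contradicts stationarity.

#### *2) Real dynamics case of the Andersen thermostat*

Between collisions, Eq. (14) holds with $A=1$ and $B=0$. Now $D_r=\Delta t^2r/(r-1)$, and Eq. (17) becomes $z^2>\frac12\sinh(\ln r)$.

If $z^2>\frac12\sinh(\nu\Delta t/2)$, we can choose $r$ so that, in addition, $br^2>1$. With probability $b^n$, the particle that carries the two coordinates has no collision in $n$ steps. Its deviation from the ray is then at most $C(1+n)$, so it stays in the balls for large $m$. From every state in $O$,

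$$
\langle U(\mathbf x_n)\rangle\ge c\,(br^2)^n\to\infty .
$$

A stationary distribution has $\pi(O)>0$ as before, and hence $\pi(U)=\infty$. This completes the proof of the third column of Theorem 2. ∎

## V. Comparison of stable thermostats

Consider a system whose frequencies range from $\omega_0$ to $\omega$, and set $\kappa=\omega^2/\omega_0^2$.

### A. Langevin dynamics and the Andersen thermostat

For the harmonic mode $\omega_0$, Eqs. (A8) and (73) of Ref. [1] can be written as

$$
\frac{\tau_{pot}^{\text{Langevin-real}}}{\Delta t}=\frac{\kappa t}{4z^2}+\frac{3-b}{4(1-b)},\qquad
\frac{\tau_{pot}^{\text{Andersen-real}}}{\Delta t}=\frac{\kappa t}{4z^2}+\frac{3+6b-b^2}{4(1-b^2)} . \tag{19}
$$

The optimal friction, $t=\omega_0\Delta t/2$, gives $\tau_{pot}=1/\omega_0+\Delta t/2$. This is about $\sqrt\kappa/2$ steps when $z$ is close to one.

Stability removes this gain. For Langevin dynamics Theorem 2 requires $t\ge z^2$, and hence

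$$
\tau_{pot}^{\text{Langevin-real}}/\Delta t\ge(\kappa+3)/4 . \tag{20}
$$

The right side is exactly the plateau value as $z\to1$.

For the Andersen thermostat, Theorem 2 requires

$$
t/z^2\ge\max\big\{\tanh(\nu\Delta t/2),\ 2/\cosh(\nu\Delta t/2)\big\}\ge2/\sqrt5 .
$$

Its correlation time is therefore at least $\kappa/(2\sqrt5)$ steps.

### B. Linear thermostats with memory

Memory does not restore the gain. Let $\mathcal S$ be the supremum of $\sigma^2(f)$ over all potentials with $\omega_0^2\le\nabla^2U\le\omega^2$ and all observables $f(\mathbf x)$ with Lipschitz constant one.

**Theorem 3.** *Every stable linear thermostat with $D>0$, at any $\Delta t$, satisfies*

$$
\mathcal S\ge\frac{2}{D\omega_0^4}\ge\frac{\kappa}{\omega_0^2}. \tag{21}
$$

*For virtual Langevin dynamics and for the plateau, the first inequality is an equality when $\Delta t^2\le4/(\omega^2+\omega_0^2)$. In particular, the plateau with $\Delta t^2=4/(\omega^2+\omega_0^2)$ is stable and has $\mathcal S=(\kappa+1)/\omega_0^2$.*

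*Proof.* Take $U=\omega_0^2x^2/2$ and $f=x$. By stability, $x_n$ and $\underline u_n$ have bounded second moments. Sum Eq. (14) over $n$ steps and eliminate $\sum_k\underline u_k$. Up to terms with bounded second moments,

$$
D\omega_0^2\sum_kx_k=\Delta t\,e^T(1-A)^{-1}B\sum_k\underline\eta_k . \tag{22}
$$

Because $BB^T=(1-A)+(1-A^T)-(1-A)(1-A^T)$, the right side has variance $2Dn$. Thus $\sigma^2(x)=2/(D\omega_0^4)$, and Eq. (18) gives Eq. (21). Equation (22) also explains the exclusion of $D=0$, for which the omitted boundary terms form a conserved quantity.

For virtual Langevin dynamics $D=t\Delta t^2/2$. Eliminating the momenta gives

$$
\mathbf x_{n+1}=(1-b)\Big[\mathbf x_n-\tfrac{\Delta t^2}{2}\nabla U(\mathbf x_n)\Big]+b\,\mathbf x_{n-1}+\tfrac{\Delta t}{2}\sqrt{1-b^2}\,(\boldsymbol\eta_n+\boldsymbol\eta_{n+1}). \tag{23}
$$

Under the stated restriction on $\Delta t$, the map in brackets has Lipschitz constant $\rho=1-\omega_0^2\Delta t^2/2$. Compare two noise sequences with the same initial state, using Euclidean norms over the first $n$ steps. Equation (23) gives

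$$
\|\delta\mathbf x\|\le[(1-b)\rho+b]\,\|\delta\mathbf x\|+\Delta t\sqrt{1-b^2}\,\|\delta\boldsymbol\eta\| .
$$

Hence $\|\delta\mathbf x\|^2\le2\|\delta\boldsymbol\eta\|^2/(D\omega_0^4)$.

The sum $\sum_{k<n}f(\mathbf x_k)$ is therefore a function of the noise with squared Lipschitz constant at most $2n/(D\omega_0^4)$. By the Gaussian Poincaré inequality [15], its variance is bounded by the same number. The plateau is the case $b=0$. ∎

### C. Collisions in the tail of the Maxwell distribution

The runaway in Section IV-B needs unbounded momenta. This suggests a simple nonlinear thermostat. Fix $p_c>0$ and proceed in two stages:

1. Apply the real Langevin step, Eq. (2).
2. Redraw each component with $|w_j'|>p_c$ from the Maxwell distribution conditioned on $|w_j'|>p_c$.

Both stages preserve the Maxwell distribution, and no additional force evaluation is needed. Earlier remedies for instability add a Metropolis step [16] or change the kinetic energy [17]. Here only the thermostat is changed.

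**Theorem 4.** *Let $z<1$. For every $\gamma>0$ and $p_c>0$, this thermostat is stable, and it is geometrically ergodic with all moments for every $U\in\mathcal U(\omega)$. It gives the exact configurational distribution of every harmonic system in $\mathcal U(\omega)$.*

*Moreover, let $t=\omega_0\Delta t/2$ and $0<\varepsilon\le1/2$. There is a universal constant $C_0$ such that, if*

$$
p_c^2\ge C_0\ln\frac{d\kappa}{\varepsilon z(1-z)}, \tag{24}
$$

*then every $d$-dimensional harmonic system with frequencies in $[\omega_0,\omega]$ satisfies*

$$
\frac{\tau_{pot}}{\Delta t}\le\frac{\sqrt\kappa}{2z}+\frac12+\varepsilon . \tag{25}
$$

The stability statement is proved in Appendix A and the harmonic statements in Appendix C. Up to $\varepsilon$, Eq. (25) is the optimum of Ref. [1], which by Eq. (20) stable real Langevin dynamics cannot approach for large $\kappa$.

## VI. Conclusion remarks

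We have extended the finite-$\Delta t$ analysis of real and virtual dynamics from the harmonic oscillator to general confining potentials of bounded curvature. Virtual Andersen dynamics with collective collisions reduces exactly to the plateau. This thermostat and virtual Langevin dynamics keep the harmonic stability condition, whereas real dynamics needs a minimum friction or collision frequency.

Once stability is required for the whole class, no linear thermostat improves on the worst-case variance of the plateau by more than a factor $1+1/\kappa$. Collisions in the Maxwell tail give stability together with the optimal harmonic efficiency of real Langevin dynamics.

The results have the following limitations.

- The class $\mathcal U(\omega)$ excludes forces that are not globally Lipschitz, such as the Lennard-Jones force.
- The unstable potentials are nonconvex. The restriction in Ref. [9] is complementary, because it concerns convex potentials and the Langevin thermostat without memory.
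- The boundary for the real Andersen thermostat is determined only up to Eq. (12).
- For virtual dynamics with per-particle collisions in a many-particle system, we prove stability only for $z^2<1-\sqrt b$, and Theorem 1 is not claimed.
- Stability does not bound the anharmonic bias, and Eq. (25) is a statement about harmonic systems.

## Appendix A. Stability and geometric ergodicity

We use Harris' theorem in the following form [18]. Suppose that $V\ge1$ has compact sublevel sets and that $PV\le\lambda V+C$ with $\lambda<1$. Suppose also that, for every compact set $K$, the two-step transition probability from any point of $K$ dominates a fixed positive multiple of Lebesgue measure on $K$. Then there is a unique stationary distribution, $\pi(V)<\infty$, and $|P^nf-\pi(f)|\le C\lambda_1^nV$ for some $\lambda_1<1$ and all $|f|\le V$.

The inequality for $PV$ also bounds $\sup_nP^nV$, and so gives stability.

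### 1. Two-step density

For the Andersen thermostat, restrict attention to the event that all particles collide in both steps. For every thermostat in Theorems 2 and 4, the pair $(\mathbf w_1,\mathbf w_2)$ then has a density bounded below on compact sets, uniformly over initial states in a compact set.

Equation (1) gives $\mathbf x_1=\mathbf y_0+\frac{\Delta t}{2}\mathbf w_1$ and

$$
\mathbf x_2=2\mathbf x_1-\tfrac{\Delta t^2}{2}\nabla U(\mathbf x_1)-\mathbf y_0+\tfrac{\Delta t}{2}\mathbf w_2 . \tag{A1}
$$

The map $\mathbf x\mapsto2\mathbf x-\frac{\Delta t^2}{2}\nabla U(\mathbf x)$ is Lipschitz. It is also the gradient of a function whose Hessian is at least $2(1-z^2)>0$. Hence $(\mathbf w_1,\mathbf w_2)\mapsto(\mathbf x_2,\mathbf w_2)$ is a bi-Lipschitz bijection, and the required lower bound follows.

### 2. Thermostats of the form of Eq. (2)

Let $m_1=\langle a_j\rangle$ and $m_2=\langle a_j^2\rangle$. Define $W=U(\mathbf x)+k|\mathbf w|^2$ with $k>0$. This is a stochastic version of the energy used in Refs. [12,13], and $1+W$ is comparable to $1+H$.

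Equations (1) and (4) give

$$
U(\mathbf x')\le U(\mathbf x)+\tfrac12(\mathbf w-\mathbf u)\cdot(\mathbf u+\mathbf w')+\tfrac12z^2|\mathbf u+\mathbf w'|^2 . \tag{A2}
$$

Averaging over the thermostat yields $PW\le W-Q+C$, where

$$
Q=k|\mathbf w|^2-\frac{1+m_1}{2}\,\mathbf w\cdot\mathbf u+\Big[\frac{1+m_1}{2}-\frac{z^2}{2}(1+2m_1+m_2)-km_2\Big]|\mathbf u|^2 .
$$

This form is positive-definite if the square bracket exceeds $(1+m_1)^2/(16k)$. Choose $k=(1+m_1)/(4\sqrt{m_2})$, or a large $k$ if $m_2=0$. The condition becomes

$$
z^2(1+2m_1+m_2)<(1+m_1)(1-\sqrt{m_2}). \tag{A3}
$$

When it holds, $Q\ge c(|\mathbf w|^2+|\nabla U|^2)\ge cW-C$ by Eq. (4). Harris' theorem then applies with $V=1+W$.

Equation (A3) specializes as follows.

| Thermostat | $(m_1,m_2)$ | Condition |
|---|---|---|
| Langevin, real | $(b,b^2)$ | $z^2<t$ |
| Langevin, virtual, and plateau | $(-b,b^2)$ | $z<1$ |
| Andersen, real | $(b,b)$ | $z^2<(1+b)(1-\sqrt b)/(1+3b)$ |
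| Andersen, virtual | $(-b,b)$ | $z^2<1-\sqrt b$ |

For Langevin dynamics and the plateau, $a_j$ is not random. The terms in Eq. (A2) that are linear in the noise can then be absorbed into $Q$ before averaging. This gives, for some $\epsilon>0$,

$$
W'\le(1-\epsilon)W+C(1+|\boldsymbol\eta|^2). \tag{A4}
$$

By convexity of powers, every $(1+W)^l$ with $l\ge1$ satisfies the hypothesis of Harris' theorem. Thus all moments are covered.

### 3. Virtual Andersen dynamics with collective collisions

Let $z<1$, let $W$ be the function just used for the plateau, and put

$$
\psi=\Pi(1+W)^l,\qquad \Lambda=(1+H)^l .
$$

Then $\Pi\psi\le\lambda\psi+C$ with $\lambda<1$, and $\Pi R\psi=\psi$ by Eq. (8). Also $R\Lambda=\Lambda$ and $\Pi\Lambda\le C_1\psi$.

Choose $\theta$ with $b<\theta<1-(1-b)\lambda$, and set $V=\Lambda+M(\psi+\theta R\psi)$. Equation (6) gives

$$
PV\le b\Lambda+M\big[\theta+(1-b)\lambda+C_1/M\big]\psi+Mb\,R\psi+C . \tag{A5}
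$$

For large $M$, each of the three coefficients is strictly smaller than the corresponding coefficient in $V$. Since $V$ is comparable to $\Lambda$, Harris' theorem applies for every $l$ and every $\nu>0$.

### 4. Collisions in the tail

For any thermostat,

$$
\mathbf x'=\mathbf x-\tfrac{\Delta t^2}{2}\nabla U+\tfrac{\Delta t}{2}(\mathbf w+\mathbf w').
$$

Equation (4) therefore gives

$$
U'\le U-\tfrac{\Delta t^2}{4}(1-z^2)|\nabla U|^2+C(|\mathbf w|^2+|\mathbf w'|^2).
$$

For large $k$ it follows that $W'\le(1-\epsilon)W+C(1+|\mathbf w'|^2)$. With tail collisions, each $|w_j'|$ is either at most $p_c$ or is drawn from a fixed Gaussian tail. All moments of $\mathbf w'$ are thus bounded independently of the state, and the argument after Eq. (A4) applies.

## Appendix B. Construction of the potential

### 1. One-dimensional staircase

Choose $L<\omega^2$ such that $\phi=F/L<(r-1)/(r+1)$. Define the sawtooth $g_0(s)=-F+L(s-1)$ on $[1,r)$, and extend it to $s>0$ by $g_0(rs)=rg_0(s)$. Its jumps are downward.

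The integral $V_0(s)=\int_0^sg_0$ satisfies $V_0(rs)=r^2V_0(s)$. Hence $V_0(1)=(r^2-1)^{-1}\int_1^rg_0$, and

$$
\min_{[1,r]}V_0=V_0(1)-\frac{F^2}{2L}=\frac{L(1+\phi)\,[(r-1)-(r+1)\phi]}{2(r+1)}>0 . \tag{B1}
$$

Replace $g_0$ by the continuous function $g$ that

- equals $-F$ on $[1,1+\delta]$,
- rises with slope $L$ up to $r-2\delta$,
- falls linearly to $-rF$ at $r-\delta$, and
- is constant on $[r-\delta,r]$.

Extend $g$ by the same scaling. For small $\delta$, the function $V(s)=\int_0^{|s|}g$ remains positive for $s\ne0$.

The derivative of $V$ is Lipschitz, $V''\le L$ almost everywhere, $V(rs)=r^2V(s)$, and $V'=-F$ near $s=1$. We may choose $L_+>0$ and $L<L_-<\omega^2$ such that

$$
\tfrac12L_+s^2<V(s)<\tfrac12L_-s^2\qquad(s\ne0). \tag{B2}
$$

### 2. Removal of the wells

The staircase has critical points at arbitrarily large $s$, so it violates the second inequality in Eq. (4). We remove them with a second coordinate $v$.

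Let $\chi_0$ be a smooth step that is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and has positive derivative in between. For $T>3$ put $\chi=\chi_0(\ln|v/s|/\ln T)$, and define

$$
U_1(s,v)=(1-\chi)V(s)+\tfrac12\chi L_\pm s^2+\delta_1\frac{(v^2-T^2s^2)_+^2}{v^2}, \tag{B3}
$$

where $\pm$ is the sign of $v$. The last term is zero for $|v|\le T|s|$.

This function is positive away from the origin, has a Lipschitz gradient, and scales by $r^2$ under dilation by $r$. Both $s\,\partial_s\chi$ and $s^2\partial_s^2\chi$ are $O(1/\ln T)$. Choosing first $T$ large and then $\delta_1>0$ small gives $\operatorname{ess\,sup}\partial_s^2U_1<\omega^2$.

There are three regions to examine.

- For $|v|\ge T|s|$, $U_1$ is positive and homogeneous of degree two. By Euler's identity it has no critical point other than the origin.
- For $|s|<|v|<T|s|$, Eq. (B2) gives $\partial_vU_1<0$.
- For $|v|\le|s|$, $U_1=V(s)$.

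The nonzero critical points therefore form the set $Z=\{V'(s)=0,\ |v|\le|s|,\ s\ne0\}$.

Let $h(s)\ge0$ be even and smooth for $s\neq0$, with $h(rs)=rh(s)$. Choose it positive at the nonzero zeros of $V'$ and zero near $s=1$. Let $\zeta$ be a smooth function equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Set

$$
U_2=U_1-\delta_2\,v\,h(s)\,\zeta(v/s). \tag{B4}
$$

On the open set $\{h(s)>0,\ |v|<2|s|\}$, which contains $Z$, we have $\partial_vU_2\le-\delta_2h<0$. Outside this set, scaling and compactness of the annulus $1\le|(s,v)|\le r$ give $|\nabla U_1|\ge c|(s,v)|$.

For small $\delta_2>0$, the function $U_2$ therefore has no critical point except the origin. It remains positive, keeps the bound on $\partial_s^2$, and equals $V(s)$ near $(1,0)$.

Finally, let $U(s,v)=U_2(s,\delta_3v)$. Its Hessian is $\operatorname{diag}(\partial_s^2U_2,0)+O(\delta_3)$, which is at most $\omega^2$ for small $\delta_3$. By scaling, $U$ and $|\nabla U|^2$ are both comparable to $|\mathbf x|^2$. This proves the Lemma. Further coordinates may be added with harmonic potentials. ∎

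## Appendix C. Harmonic systems with tail collisions

### 1. Stationary distribution

Let $\mathbf y=\mathbf x-\frac{\Delta t}{2}\mathbf w$ now denote the position at the most recent thermostat step. For normal mode $i$, put $z_i=\omega_i\Delta t/2$ and $q_i=\omega_iy_i/\sqrt{1-z_i^2}$.

The motion between two thermostat steps rotates $(q_i,w_i)$ by an angle $\theta_i$ with $\sin^2\theta_i=4z_i^2(1-z_i^2)$. The standard Gaussian distribution $\mu$ of $(\mathbf q,\mathbf w)$ is therefore stationary for every thermostat that preserves the Maxwell distribution. Under $\mu$,

$$
\langle x_i^2\rangle=\frac{1-z_i^2}{\omega_i^2}+\frac{\Delta t^2}{4}=\frac1{\omega_i^2},
$$

and the modes are independent and Gaussian. The configurational distribution is exact.

### 2. Decay of correlations, uniformly in the cutoff

Let $P$ be the real Langevin propagator, acting on functions of zero mean in $L^2(\mu)$. The propagator with tail collisions is $P_c=PG$. Here $G$ is a conditional expectation and hence an orthogonal projection.

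The maximal correlation of two jointly Gaussian vectors equals their largest canonical correlation [19]. Thus $\|P^n\|$ is the norm of the $n$-step noise-free map.

Over two steps this map reduces $q_i^2+w_i^2$ by $(1-b^2)(u_1^2+u_2^2)$, where $u_1,u_2$ are the momenta entering the thermostat. Let $\tilde q$ be the coordinate at the first thermostat step. Then $u_2=bu_1\cos\theta_i-\tilde q\sin\theta_i$, so

$$
(q_i^2+w_i^2)\sin^2\theta_i=(\tilde q^2+u_1^2)\sin^2\theta_i\le3(u_1^2+u_2^2).
$$

With $t=z_0=\omega_0\Delta t/2$ we have $1-b^2\ge z_0$ and $\sin^2\theta_i\ge4z_0^2(1-z^2)$. Hence $\|P^N\|\le1/2$ for an integer

$$
N\le\frac{C}{z_0^3(1-z^2)}, \tag{C1}
$$

with a universal constant $C$.

Let $\|f\|=1$, $f^{(k)}=P_c^kf$, and $\ell=1-\|f^{(N)}\|^2$. Since $P$ is a contraction, $\sum_{k<N}\|(1-G)f^{(k)}\|^2\le\ell$. Moreover,

$$
f^{(N)}-P^Nf=-\sum_{k<N}P^{N-k}(1-G)f^{(k)} .
$$

It follows that $\sqrt{1-\ell}\le\frac12+\sqrt{N\ell}$, which forces $\ell>1/(8N)$. The normalized correlation functions $C_c(n)$ and $C(n)$, with and without tail collisions, therefore obey

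$$
|C_c(n)|,\ |C(n)|\le\exp\Big(-\frac{\lfloor n/N\rfloor}{16N}\Big). \tag{C2}
$$

### 3. Characteristic correlation time

Run the two stationary chains with the same initial state and the same noise. They agree until the first tail collision. The probability of such a collision within $n$ steps is at most $nd\,e^{-p_c^2/2}$.

The observable $f=U-\langle U\rangle$ is a multiple of a centered chi-squared variable, so $\langle f^4\rangle\le15\langle f^2\rangle^2$. Hölder's inequality gives

$$
|C_c(n)-C(n)|\le8\big(nd\,e^{-p_c^2/2}\big)^{1/2}.
$$

Use this bound for $n<n_0=kN$, and Eq. (C2) for $n\ge n_0$. The two values of $\tau_{pot}/\Delta t$ then differ by at most

$$
8n_0^{3/2}\big(d\,e^{-p_c^2/2}\big)^{1/2}+34N^2e^{-k/(16N)} . \tag{C3}
$$

This is at most $\varepsilon$ if

$$
k=\lceil16N\ln(68N^2/\varepsilon)\rceil,\qquad p_c^2\ge2\ln(256\,d\,n_0^3/\varepsilon^2).
$$

Because $z_0=z/\sqrt\kappa$, Eq. (C1) shows that Eq. (24) is sufficient.

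Without tail collisions, $\tau_{pot}$ is the average of the single-mode correlation times. By Eq. (19), mode $i$ contributes

$$
\frac{\tau_i}{\Delta t}=\frac{t}{4z_i^2}+\frac1{4t}+\frac12\le\frac1{2z_0}+\frac12=\frac{\sqrt\kappa}{2z}+\frac12 .
$$

This proves Eq. (25). ∎
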